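\documentclass[10pt]{amsart}
\usepackage{amssymb,amscd,amsmath}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ql}{\mathbb{Q}_{\ell}}
\newcommand{\qlbar}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\La}{\Lambda}
\newcommand{\pp}{\boxtimes}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cTr}{\mathcal{T}r}
\DeclareMathOperator{\pr}{pr}
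\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\red}{red}

\begin{document}

\title{Local terms and the normal spectrum of a correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a closed subset which is invariant under a correspondence. To $n$ Cartier divisors lying over $Z$ we attach a ``normal spectrum'' in $(\PP^1)^n$, and we show that $\ell$-adic local terms commute with restriction to $Z$ as soon as the spectrum avoids the $2^n$ points of $\{1,\infty\}^n$. None of these points can be allowed, and for $n\geq 2$ the statement is false for finite coefficients. We also prove a variant valid for all coefficients, whose case $n=1$ contains Varshavsky's theorem on transversal intersections. As applications, we get a valuative criterion and a trace formula for open varieties.
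\end{abstract}
\maketitle

\section*{Introduction}

Let $c=(c_l,c_r):C\to X\times X$ be a correspondence over an algebraically closed field $k$, let $\C{F}$ be a constructible complex on $X$, and let $u:c_l^*\C{F}\to c_r^!\C{F}$ be a morphism. Each proper connected component $\beta$ of $\Fix(c)$ contributes a local term $LT_\beta(u)$ to the Lefschetz--Verdier formula. Suppose that $\beta$ lies over a closed subset $Z\subseteq X$ with $c_r^{-1}(Z)\subseteq c_l^{-1}(Z)$. Then $u$ can be restricted to $Z$, and one would like to know when
\[
LT_\beta(u)=LT_\beta(u|_Z). \tag{$*$}
\]
If $c$ is the graph of a morphism and $Z$ is a fixed point, the right hand side is just the trace of $u$ on a stalk.

Following the work of Illusie \cite{Il}, Pink \cite{Pi} and Fujiwara \cite{Fu}, Varshavsky proved $(*)$ first for contracting correspondences \cite{Va1}, and then in \cite[Thm.~4.10]{Va2} under two hypotheses: $Z$ has a scheme structure for which the above inclusion is schematic, and the induced correspondence of normal cones has no fixed points outside the zero section. Versions of one or the other result have since been obtained for motivic sheaves \cite{Ji}, stacks \cite{GV} and rigid spaces \cite{AY}. We are not aware of a published weakening of the two hypotheses for general correspondences and sheaves.

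Both hypotheses constrain a single eigenvalue, the multiplier of $c$ in the direction normal to the exceptional divisor of the blow-up of $Z$. The first prevents it from being $\infty$, and the second from being $1$. Along a proper component it can then take only finitely many values.

In this note we consider several multipliers at once. Given a modification of $X$ in which the preimage of $Z$ is a union of $n$ Cartier divisors, the $n$-tuples of multipliers form a subset of $(\PP^1)^n$, which we call the \emph{normal spectrum}. Our main result (Theorem \ref{T:main}(a)) says that
\begin{quote}
\emph{for $\ell$-adic coefficients, $(*)$ holds whenever the normal spectrum contains none of the $2^n$ points of $\{1,\infty\}^n$.}
\end{quote}
No smoothness, quasi-finiteness or tameness is assumed. The spectrum may have positive dimension, each individual multiplier may take both values $1$ and $\infty$, and $Z$ need not have any invariant scheme structure (see \ref{E:example}). Letting the modification vary, we obtain a valuative criterion (Corollary \ref{C:val}) and a trace formula for open varieties (Corollary \ref{C:open}).

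The result is sharp in two senses. First, each of the $2^n$ points is the entire spectrum of a correspondence for which $(*)$ fails (Proposition \ref{P:vertices}). So ours is the weakest sufficient condition that can be imposed on the spectrum, although we do not claim that it is necessary for each individual $c$. Second, the statement is false for $\ZZ/\ell^r$-coefficients, already on an abelian surface (Proposition \ref{P:torsion}). In particular, it cannot be derived from \cite{Va2} by an argument insensitive to the coefficients. For finite coefficients we prove a variant (Theorem \ref{T:main}(b)), which still contains \cite[Thm.~4.10]{Va2}. We also observe that the additional hypothesis on ``almost fixed points'', made there for non-proper components, can be dropped for an elementary reason.

The proof goes as follows. By additivity, we have to show that $LT_\beta(u)=0$ when $\C{F}|_Z=0$. We lift $c$ to the logarithmic blow-up of $X\times X$, a tool used for trace formulas by Pink \cite{Pi} and Kato--Saito \cite{KS}. The local term is then determined by a cohomology class on $\A^n$, supported away from the vertices $\{0,1\}^n$. Using alterations, we show that its complex of coefficients is built from pieces which are monodromic for various actions of $\Gm$. This takes the place of Verdier's theorem \cite{Ve}.

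On each piece we apply the contracting homotopy of \cite{Va2}. Gluing the homotopies costs extra parameters, and they are only defined near the vertices of a cube, much like the semi-local simplices in the theory of the slice filtration \cite{Le}. It remains to see that the fundamental class of the cube survives in every Zariski neighborhood of the vertices. This fails for finite coefficients. For $\qlbar$-coefficients we deduce it from Deligne's theory of weights, treating monodromy of infinite order by a method and a theorem of Esnault--Kerz \cite{EK}.

Section 1 collects facts about trace maps. In Section 2 we introduce monodromic complexes on the cube and state Proposition \ref{P:cube}, and in Section 3 we show how they arise from the logarithmic blow-up. Section 4 contains the main result and its corollaries, and Section 5 the counterexamples. Theorem \ref{T:main} is proved in Section 6, and Proposition \ref{P:cube} in Section 7.

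\section*{Notation}

Apart from spectra of valuation rings, schemes are separated and of finite type over $k$. The prime $\ell$ is invertible in $k$. The coefficient ring $\La$ is either \emph{finite}, that is, a finite commutative ring killed by a power of $\ell$, or \emph{$\ell$-adic}, that is, a finite extension of $\ql$, its ring of integers, or $\qlbar$. In Sections 2, 3 and 7 it is finite or $\qlbar$.

All functors are derived, and Tate twists are omitted. We write $K_X$ for the dualizing complex, $\DD$ for Verdier duality, and $D^b_{ctf}\subseteq D^b_c$ for the complexes of finite tor-dimension. A subcategory is \emph{thick} if it is triangulated and closed under direct summands. We use without comment the K\"unneth formula $(f\times\Id)_*(\C{A}\pp\C{B})\simeq f_*\C{A}\pp\C{B}$, where one of the factors has finite tor-dimension (see \cite[Th.~finitude, App.]{SGA} and \cite[\S1]{Il}).

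\section{Trace maps and invariant subsets}

\begin{Emp}\label{E:trace}
{\bf Trace maps} (see \cite[1.2.2]{Va1}). Let $c:C\to X\times X$ be a correspondence, let $\Delta:X\to X\times X$ be the diagonal, and put $\Fix(c):=c^{-1}(\Delta(X))$. For $\C{F}\in D^b_{ctf}(X,\La)$, a \emph{$c$-morphism} is an element of
\[
\Hom_c(\C{F},\C{F}):=\Hom(c_l^*\C{F},c_r^!\C{F})=H^0(C,c^!(\DD\C{F}\pp\C{F})).
\]
The evaluation map $\DD\C{F}\pp\C{F}\to\Delta_*K_X$ and base change give
\[
\cTr_c:\Hom_c(\C{F},\C{F})\to H^0(C,c^!\Delta_*K_X)=H^0(\Fix(c),K_{\Fix(c)}).
\]
For an open subset $\beta\subseteq\Fix(c)$, let $\cTr_\beta(u)$ be the restriction of $\cTr_c(u)$ to $\beta$. If $\beta$ is proper, its integral is $LT_\beta(u)\in\La$. We write $LT(u)$ when $\beta=\Fix(c)$.
\end{Emp}

\begin{Emp}\label{E:inv}
{\bf Invariant subsets.} A closed subset $Z\subseteq X$ is \emph{$c$-invariant} if $c_r^{-1}(Z)\subseteq c_l^{-1}(Z)$ as sets. A closed subscheme is \emph{schematically $c$-invariant} if this is an inclusion of schemes.

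Let $Z$ be $c$-invariant, let $j:U\hra X$ be its complement, and put $C_U:=c_l^{-1}(U)$. Then $c$ restricts to $c|_Z:c_r^{-1}(Z)_{\red}\to Z\times Z$ and to $c|_U:C_U\to U\times U$, and a $c$-morphism $u$ has restrictions $u|_Z$ and $u|_U$ (see \cite[1.5.6 and 1.5.9]{Va1}). For $\C{G}\in D^b_{ctf}(U,\La)$, the complex $c_l^*j_!\C{G}$ is extended by zero from $C_U$. Hence the restriction map $\Hom_c(j_!\C{G},j_!\C{G})\to\Hom_{c|_U}(\C{G},\C{G})$ is bijective. We denote its inverse by $j_!$.
\end{Emp}

\begin{Emp}\label{E:facts}
{\bf Known properties.}
(a) Trace maps commute with push-forward along a morphism of correspondences whose components $X'\to X$ and $C'\to C$ are proper \cite[Prop.~1.2.5]{Va1}. For the morphism to a point, this is the Lefschetz--Verdier formula.

(b) In the situation of \ref{E:inv}, the class $\cTr_c(u)$ is the sum of $\cTr_c(j_!(u|_U))$ and the push-forward of $\cTr_{c|_Z}(u|_Z)$. This is \cite[Prop.~1.5.10]{Va1}, combined with (a).

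(c) Trace maps are compatible with \'etale localization and with external products (see \cite[\S4]{Il} and \cite{LZ}).
\end{Emp}

\begin{Lem}\label{L:H0}
Let $\beta$ be a connected scheme. If $\beta$ is proper, then integration $H^0(\beta,K_\beta)\to\La$ is an isomorphism. Otherwise $H^0(\beta,K_\beta)=0$.
\end{Lem}

\begin{proof}
The complex $R\Gamma(\beta,K_\beta)$ is dual to the perfect complex $R\Gamma_c(\beta,\La)$. Let $Q$ be the cone of $\La\to R\Gamma_c(\beta,\La)$ in the first case, and $Q:=R\Gamma_c(\beta,\La)$ in the second. The reduction of $Q$ modulo any maximal ideal of $\La$ lies in degrees $\geq1$. Thus $Q$ is represented by a complex of projective modules in degrees $\geq 1$, and its dual lies in degrees $\leq-1$.
\end{proof}

\section{Monodromic complexes on the cube}

\begin{Emp}\label{E:kummer}
{\bf Kummer sheaves.} If $\La=\qlbar$, a \emph{character} means a continuous character $\chi:\ZZ_\ell(1)\to\qlbar^\times$. If $\La$ is finite, it means the trivial character. Let $\C{K}_\chi$ be the corresponding rank one sheaf on $\Gm$, trivialized at $1$, and let $\C{K}_{\chi!}$ be its extension by zero to $\A^1$. Recall that $R\Gamma(\A^1,\C{K}_{\chi!})=0$.

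Given an action $a:Q\times\Gm\to Q$, we call $\C{N}\in D^b_c(Q,\La)$ \emph{quasi-equivariant} if $a^*\C{N}\simeq\C{N}\pp\C{K}_\chi$ for some character $\chi$. No cocycle condition is required. Composing with an automorphism of $\C{N}$, we always arrange that the isomorphism is the identity on $Q\times\{1\}$.
\end{Emp}

\begin{Emp}\label{E:faces}
{\bf Faces.} (a) The \emph{vertices} of $\A^n$ are the points of $\{0,1\}^n$. We put $\one:=(1,\ldots,1)$. For $I\subseteq\{1,\ldots,n\}$, let $\A_I\subseteq\A^n$ be the face given by $z_i=1$ for $i\notin I$, and let $o_I\in\A_I$ be the vertex with $z_i=0$ for $i\in I$. Each $w\in\ZZ_{>0}^I$ defines an action $z\mapsto t^wz$ of the multiplicative monoid $\A^1$ on $\A_I$, which multiplies $z_i$ by $t^{w_i}$ for $i\in I$.

(b) For a scheme $S$, let $D_I(S)\subseteq D^b_c(S\times\A^n,\La)$ be the thick subcategory generated by the complexes on $S\times\A_I$ which are quasi-equivariant for some $w\in\ZZ^I_{>0}$. Different generators may have different weights $w$. In particular, $D_\emptyset(S)$ consists of all complexes supported on $S\times\{\one\}$.

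(c) Since action maps are smooth and $\C{K}_\chi$ is invertible, these categories are preserved by the functors $f^*,f_*,f_!,f^!$ attached to morphisms $f:S\to S'$.
\end{Emp}

The next lemma is a form of the usual contraction principle (compare \cite{Ve}).

\begin{Lem}\label{L:contr}
For $\C{N}\in D_I(S)$, the restriction map $\pr_{S*}\C{N}\to\C{N}|_{S\times\{o_I\}}$ is an isomorphism.
\end{Lem}

\begin{proof}
We may assume that $\C{N}$ is quasi-equivariant. The assertion is clear for complexes supported on $S\times\{o_I\}$, so we may also assume that $\C{N}|_{S\times\{o_I\}}=0$. Then the pullback of $\C{N}$ under the monoid action $S\times\A_I\times\A^1\to S\times\A_I$ is $\C{N}\pp\C{K}_{\chi!}$. Restricting it to $t=1$, we see that the identity of $\pr_{S*}\C{N}$ factors through $\pr_{S*}\C{N}\otimes R\Gamma(\A^1,\C{K}_{\chi!})=0$.
\end{proof}

\begin{Lem}\label{L:lift}
Let $\C{O}$ be the ring of integers of a finite extension of $\ql$, with maximal ideal $\mathfrak m$. Let $a$ be an action of $\Gm$ on $Q$, and let $\C{N}\in D^b_c(Q,\C{O})$ be such that $\ov{\C{N}}:=\C{N}\otimes\C{O}/\mathfrak m$ satisfies $a^*\ov{\C{N}}\simeq\pr_Q^*\ov{\C{N}}$. Then $\C{N}\otimes\qlbar$ is an iterated extension of quasi-equivariant complexes.
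\end{Lem}

\begin{proof}
The largest smooth open subset of $Q_{\red}$ on which the cohomology sheaves of $\ov{\C{N}}$ are lisse is dense and $\Gm$-stable. By Noetherian induction, we may therefore assume that $Q$ is smooth and connected and that these sheaves are lisse.

Each sheaf $a^*\C{H}^i(\C{N}\otimes\C{O}/\mathfrak m^r)$ is then lisse, and is an iterated extension of subquotients of $\pr_Q^*\C{H}^i(\ov{\C{N}})$. So the inertia groups along $Q\times\{0,\infty\}$ act on it through $\ell$-groups. By Abhyankar's lemma and purity, its pullback under $t\mapsto t^{\ell^e}$ extends to a lisse sheaf on $Q\times\PP^1$ for large $e$, and hence comes from $Q$. It follows that the monodromy of $a^*\C{H}^i(\C{N})$ factors through $\pi_1(Q)\times\ZZ_\ell(1)$.

Let $\C{L}$ be an irreducible constituent of $\C{H}^i(\C{N})\otimes\qlbar$. Then $a^*\C{L}$ is a representation of this product whose restriction to $\pi_1(Q)$ is $\C{L}$. By Schur's lemma, $a^*\C{L}\simeq\C{L}\pp\C{K}_\chi$ for some $\chi$.
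\end{proof}

The following result will be proved in Section \ref{S:cube}.

\begin{Prop}\label{P:cube}
Let $T\subseteq\A^n$ be closed. The map $H^*_T(\A^n,\C{N})\to H^*(\A^n,\C{N})$ is zero in each of the following two cases.

(a) $\La=\qlbar$, the set $T$ contains no vertex, and $\C{N}$ lies in the thick subcategory generated by all the $D_I(\pt)$.

(b) $\one\notin T$, the coordinate $z_1$ maps $T$ to a finite subset of $\Gm$, and $\C{N}$ lies in the thick subcategory generated by the $D_I(\pt)$ with $I=\emptyset$ or $1\in I$.
\end{Prop}

\section{The logarithmic blow-up}

\begin{Emp}\label{E:log}
{\bf Construction} (compare \cite[1.1]{KS}). Let $D_1,\ldots,D_n\subseteq X$ be effective Cartier divisors, let $Z$ be their union, and let $j:U\hra X$ be its complement. For $x\in X(k)$, put $I(x):=\{i\mid x\in D_i\}$.

(a) Let $s_i$ be the canonical section of $\C{O}(D_i)$. Let $\pi:Y\to X\times X$ classify tuples $(x,y,L_1,\ldots,L_n)$, where $L_i\subseteq\C{O}(D_i)|_x\oplus\C{O}(D_i)|_y$ is a line containing $(s_i(x),s_i(y))$. The morphism $\pi$ is proper, and is an isomorphism over $U\times X$. Denote by $\wt\jmath:U\times X\hra Y$ the resulting open embedding.

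(b) If $D_i$ has equation $a_i$ on an open subset $O\subseteq X$, then $\pi^{-1}(O\times O)$ is cut out in $O\times O\times(\PP^1)^n$ by the homogeneous forms of the equations
\[
a_i(y)=z_i\,a_i(x).
\]
On $P:=\pi^{-1}(\Delta(X))$ the coordinates $z_i$ do not depend on the choice of the $a_i$. Thus $P$ is a closed subscheme of $X\times(\PP^1)^n$. Its fiber over $x$ is given by $z_i=1$ for $i\notin I(x)$.

(c) For $\C{F}\in D^b_{ctf}(X,\La)$, put $\C{M}:=(\pi^!(\DD\C{F}\pp\C{F}))|_P$. We view $\C{M}$ as a complex on $X\times(\PP^1)^n$, and use a superscript $\circ$ for restriction to $X\times\A^n$.
\end{Emp}

\begin{Prop}\label{P:log}
Assume that $\C{F}|_Z=0$. Then:

(a) $\C{M}^\circ$ lies in the thick subcategory generated by $D_\emptyset(X)$ and the $D_{I(x)}(X)$ with $x\in Z(k)$.

(b) The restriction map $\pr_{X*}\C{M}\to\pr_{X*}\C{M}^\circ$ is an isomorphism.
\end{Prop}

\begin{proof}
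{\bf Step 1. Reduction to the boundary.} Write $\C{F}=j_!\C{G}$ and $\C{A}:=\DD\C{G}$. Then $\DD\C{F}\pp\C{F}=(j\times\Id)_*(\C{A}\pp j_!\C{G})$, hence
\begin{equation}\label{Eq:M}
\C{M}=\big(\wt\jmath_*(\C{A}\pp j_!\C{G})\big)|_P .
\end{equation}
By proper base change, $\pr_{X*}\C{M}=\DD\C{F}\otimes\C{F}$. Let $\C{M}_Z$ be the restriction of $\C{M}$ to $Z\times(\PP^1)^n$, extended by zero. Since $\C{F}|_Z=0$, we get $\pr_{X*}\C{M}_Z=0$. The cone of $\C{M}\to\C{M}_Z$ is supported on $X\times\{\one\}$, so it satisfies both assertions. By Lemma \ref{L:contr}, it now suffices to prove the following:
\begin{quote}
$(\dagger)$\ \ $\C{M}_Z^\circ$ lies in the thick subcategory generated by those objects of $D_{I(x)}(X)$, $x\in Z(k)$, which vanish on $X\times\{o_{I(x)}\}$.
\end{quote}
We keep $\C{A}$ fixed, define $\C{M}$ by \eqref{Eq:M} for an arbitrary $\C{G}\in D^b_c(U,\La)$, and prove $(\dagger)$ in this generality. The complexes $\C{G}$ satisfying $(\dagger)$ form a thick subcategory.

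\smallskip
{\bf Step 2. Alterations.} We may assume that $\C{G}$ is the extension by zero of a lisse sheaf on a smooth connected locally closed subscheme $V\subseteq U$. Choose a connected finite \'etale cover of $V$ as follows. If $\La$ is finite, take the cover attached to an $\ell$-Sylow subgroup of the monodromy group; on it the sheaf becomes an iterated extension of constant sheaves. If $\La=\qlbar$, take a cover on which the reduction of a lattice becomes constant.

Normalize the closure of $V$ in $X$ in this cover. By Gabber's refinement of de Jong's theorem \cite[Thm.~2.1]{IT}, the result has a smooth alteration $X'$ of degree prime to $\ell$, in which the preimage $V'$ of $V$ is the complement of a strict normal crossings divisor. Let $p:X'\to X$ be the induced proper morphism. The degree of $V'\to V$ is invertible in $\La$, and both schemes are smooth. So the trace map makes $j_!\C{G}$ a direct summand of $p_*p^*j_!\C{G}$.

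Hence we may assume that $j_!\C{G}=p_*\C{L}_!$, where $\C{L}_!$ is the extension by zero of a lisse sheaf $\C{L}$ on $V'$, which is constant if $\La$ is finite, and has a lattice with constant reduction if $\La=\qlbar$.

Put $Y':=Y\times_{X\times X}(X\times X')$, and let $\C{H}'$ be the direct image of $\C{A}\pp\C{L}_!$ under $U\times X'\hra Y'$. The preimage of $P$ in $Y'$ is a closed subscheme of $X'\times(\PP^1)^n$. Let $\C{M}'$ be the restriction of $\C{H}'$ to it. By proper base change, $\C{M}=(p\times\Id)_*\C{M}'$.

\smallskip
{\bf Step 3. A local model.} Assume that $\La$ is finite and that $\C{L}$ is constant with fiber $M$. Fix a closed point $y_0\in p^{-1}(Z)$, and put $I:=I(p(y_0))\neq\emptyset$. Choose an open neighborhood $O$ of $p(y_0)$ which misses $D_i$ for $i\notin I$, and on which $D_i$ has an equation $a_i$ for $i\in I$. Choose an open neighborhood $O'\subseteq p^{-1}(O)$ of $y_0$ and a smooth morphism $\rho:O'\to\A^r$ such that
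\[
\rho(y_0)=0,\qquad V'\cap O'=\rho^{-1}(\Gm^r),\qquad p^*a_i=e_i\,\rho^{m_i}\quad(i\in I),
\]
where $e_i$ is invertible and $m_i\in\ZZ_{\geq0}^r$. Note that $m_i\neq0$, so the sum $w_i$ of its entries is positive, and $r\geq1$. Consider
\[
Y_0:=\{(x,b,\nu)\in O\times\A^r\times\A^I\mid b^{m_i}=\nu_ia_i(x)\text{ for }i\in I\}.
\]
Let $M_!$ be the extension by zero to $\A^r$ of the constant sheaf $M$ on $\Gm^r$. Let $\C{H}_0$ be the direct image of $\C{A}\pp M_!$ under the open embedding $(U\cap O)\times\A^r\hra Y_0$.

The complex $\C{H}_0$ is equivariant for the action $t\cdot(x,b,\nu)=(x,tb,t^w\nu)$, all of whose weights on $\A^r\times\A^I$ are positive. Applying Lemma \ref{L:contr} first to $\C{H}_0$ and then to $M_!$, we get
\[
\C{H}_0|_{O\times\{0\}\times\{0\}}\simeq\pr_{O*}\C{H}_0\simeq j_*\big(\C{A}\otimes R\Gamma(\A^r,M_!)\big)|_O=0.
\]

The open subset of $Y'$ where $x\in O$, $y\in O'$ and all $z_i$ are finite maps smoothly to $Y_0$ by $(x,y,z)\mapsto(x,\rho(y),(z_i/e_i(y))_{i\in I})$. On this subset $\C{H}'$ is the pullback of $\C{H}_0$, by smooth base change. Put $S:=\rho^{-1}(0)$. Then $\C{M}'|_{S\times\A^n}$ is supported on $S\times\A_I$, where it is the pullback of $\C{H}_0$ under the equivariant map $(y,z)\mapsto(p(y),0,(z_i/e_i(y))_{i\in I})$. Hence it is equivariant for the weight $w$, and it vanishes on $S\times\{o_I\}$.

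\smallskip
{\bf Step 4. Conclusion.} If $\La=\qlbar$, choose an integral form of $\C{A}$. With the given lattice in $\C{L}$, it yields an integral form of $\C{M}'$, to whose reduction Step 3 applies. By Lemma \ref{L:lift} and Nakayama's lemma, we conclude in this case too that $\C{M}'|_{S\times\A^n}$ lies in $D_I(S)$ and vanishes on $S\times\{o_I\}$.

The set $S$ is an open neighborhood of $y_0$ in its stratum of the normal crossings divisor. So $p^{-1}(Z)$ has a finite stratification, each of whose strata $S'$ is contained in such an $S$. Then $\C{M}_Z^\circ$ is an iterated extension of the complexes $(p|_{S'}\times\Id)_!(\C{M}'|_{S'\times\A^n})$, and $(\dagger)$ follows from \ref{E:faces}(c).
\end{proof}

\section{Main result}

Fix a correspondence $c:C\to X\times X$, a $c$-invariant closed subset $Z$ with complement $U$, and a connected component $\beta$ of $\Fix(c|_Z)$.

\begin{Emp}\label{E:models}
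{\bf Models and arcs.} (a) A \emph{model} $\bD=(X';D_1,\ldots,D_n)$ consists of a proper morphism $X'\to X$, which is an isomorphism over $U$, and of $n\geq 1$ effective Cartier divisors $D_i\subseteq X'$ whose union is the set $X'\sm U$. For example, any closed subschemes $Z_1,\ldots,Z_n\subseteq X$ with union $Z$ give a model, by blowing up the product of their ideals.

(b) A model $(X'';\ldots)$ \emph{refines} $\bD$ if there is a morphism $X''\to X'$ over $X$ such that the pullbacks of the $D_i$ are among its divisors. Any two models have a common refinement, carried by the schematic closure of $U$ in their fiber product.

(c) An \emph{arc at $\beta$} is a $k$-morphism $\gamma:\Spec k[[t]]\to C$ which sends the closed point to $\beta$ and the generic point to $C_U$. If $k[[t]]$ is replaced by an arbitrary valuation ring over $k$, we speak of a \emph{generalized arc}. In either case $c_l\circ\gamma$ and $c_r\circ\gamma$ have unique lifts $\gamma_l,\gamma_r$ to $X'$.
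\end{Emp}

\begin{Def}\label{D:spec}
Let $\bD$ be a model, and let $\gamma$ be a generalized arc at $\beta$ with residue field $\kappa$.

(a) We call $\gamma$ a \emph{$\bD$-eigenarc} if $\gamma_l$ and $\gamma_r$ induce the same point of $X'(\kappa)$. In this case, let $a_i$ be a local equation of $D_i$ at that point. The \emph{multiplier} $\lambda_i(\gamma)\in\PP^1(\kappa)$ is the reduction of the fraction $\gamma_l^*(a_i)/\gamma_r^*(a_i)$. It does not depend on the choice of $a_i$.

(b) The \emph{normal spectrum} $\sigma_\beta(c,\bD)\subseteq\PP^1(k)^n$ is the set of tuples $(\lambda_1(\gamma),\ldots,\lambda_n(\gamma))$, where $\gamma$ runs over those arcs at $\beta$ which are $\bD$-eigenarcs.
\end{Def}

For instance, if $c=(f,\Id)$ is the graph of a non-constant endomorphism of a smooth curve and $Z=D_1$ is a fixed point $x$, then the spectrum is $\{f'(x)\}$.

\begin{Thm}\label{T:main}
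Let $\bD=(X';D_1,\ldots,D_n)$ be a model, and put $\sigma:=\sigma_\beta(c,\bD)$. Assume that one of the following conditions holds.

(a) $\La$ is $\ell$-adic, and $\sigma\cap\{1,\infty\}^n=\emptyset$.

(b) $\La$ is arbitrary, $\one\notin\sigma$, the support of $D_1$ is $X'\sm U$, and $\lambda_1\neq\infty$ on $\sigma$.

\noindent Then $\beta$ is a connected component of $\Fix(c)$, and for all $\C{F}\in D^b_{ctf}(X,\La)$ and $u\in\Hom_c(\C{F},\C{F})$ we have
\[
\cTr_\beta(u)=\cTr_\beta(u|_Z).
\]
In particular, $LT_\beta(u)=LT_\beta(u|_Z)$ if $\beta$ is proper.
\end{Thm}

The case $n=1$ gives both parts of \cite[Thm.~4.10]{Va2}, without the hypothesis on almost fixed points. For a closed subscheme $Z$, denote by $N_Z(c):N_{c^{-1}(Z\times Z)}(C)\to N_Z(X)\times N_Z(X)$ the induced correspondence of normal cones.

\begin{Cor}\label{C:Va}
Let $\La$ be arbitrary, and let $Z$ be a schematically $c$-invariant closed subscheme such that all fixed points of $N_Z(c)$ lie in the zero section. Then $\Fix(c|_Z)$ is an open subset of $\Fix(c)$, and $\cTr_{\Fix(c|_Z)}(u)=\cTr_{c|_Z}(u|_Z)$ for every $c$-morphism $u$.
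\end{Cor}

\begin{proof}
We check condition (b) for every $\beta$, taking for $X'$ the blow-up of $Z$ and for $D_1$ the exceptional divisor. Let $\gamma$ be an arc which is an eigenarc, and let $m_l,m_r>0$ be the orders of the pullbacks of the ideal of $Z$ under $c_l\circ\gamma$ and $c_r\circ\gamma$. Schematic invariance gives $m_l\geq m_r$, so $\lambda_1(\gamma)\neq\infty$.

Suppose that $\lambda_1(\gamma)=1$, so that $m_l=m_r=:m$. Let $\C{J}$ be the ideal of $c^{-1}(Z\times Z)$. The maps $\C{J}^d\to k$, $b\mapsto(t^{-dm}\gamma^*b)(0)$, define a point of $N_{c^{-1}(Z\times Z)}(C)$ outside the zero section. Its two images in $N_Z(X)$ are proportional, because $\gamma$ is an eigenarc, and their ratio is $\lambda_1(\gamma)=1$. This contradicts the assumption.
\end{proof}

\begin{Emp}\label{E:example}
{\bf Example.} Let $X=\PP^1\times\A^2$, $D_i=\{y_i=0\}$ and $Z=D_1\cup D_2$. Let $c$ be the closure of the graph $(f,\Id)$ of the rational map
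\[
f(s,y_1,y_2)=\big(s+y_1+y_2,\ \lambda_1(s)y_1,\ \lambda_2(s)y_2\big),
\]
where $\lambda_1=(s-1)/s^2$, $\lambda_2=\alpha s/(s-1)^2$, and $\alpha\in k^\times$ is chosen so that $\lambda_1$ and $\lambda_2$ are never both equal to $1$. The only pole of each $\lambda_i$ is a zero of the other, so $Z$ is $c$-invariant. The fixed locus is $\PP^1\times\{0\}$, and the spectrum is the curve $(\lambda_1,\lambda_2)(\PP^1)$. It avoids $\{1,\infty\}^2$, so Theorem \ref{T:main}(a) applies, although each multiplier takes every value.

No scheme structure on $Z$ is schematically invariant, even near $\Fix(c)$. Indeed, let $m_1,m_2>0$ be its generic multiplicities along $D_1,D_2$. Comparing orders of vanishing along the divisors $s=0$ and $s=1$ of $C$, we would get $m_2\geq2m_1$ and $m_1\geq 2m_2$.
\end{Emp}

The choice of a model can be eliminated from the hypotheses.

\begin{Cor}\label{C:val}
The conclusion of Theorem \ref{T:main} holds in each of the following cases.

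(a) $\La$ is $\ell$-adic, and there is no generalized arc at $\beta$ which, for every model, is an eigenarc with all multipliers in $\{1,\infty\}$.

(b) $\La$ is arbitrary, $Z$ has a schematically $c$-invariant scheme structure, and there is no generalized arc at $\beta$ which, for every model, is an eigenarc with all multipliers equal to $1$.
\end{Cor}

\begin{proof}
(a) Suppose that no model satisfies condition (a) of the theorem. Then for each $\bD$ there is an arc $\gamma_\bD$ which is an eigenarc with multipliers in $\{1,\infty\}$ for $\bD$, hence for all models refined by $\bD$. Choose an ultrafilter on the directed set of isomorphism classes of models which contains all final segments. The corresponding ultrapower $R$ of $k[[t]]$ is a valuation ring. For a scheme $S$ of finite type, $S(R)$ is the ultrapower of $S(k[[t]])$, and similarly for the fraction and residue fields. Thus the $\gamma_\bD$ define a generalized arc $\Spec R\to C$ of the excluded kind.

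(b) Use the models refining the blow-up of $Z$, with $D_1$ the pullback of the exceptional divisor. They satisfy $\lambda_1\neq\infty$, as in the proof of Corollary \ref{C:Va}. The same argument shows that $\one\notin\sigma_\beta(c,\bD)$ for one of them.
\end{proof}

Now let $b:B\to U\times U$ be a correspondence with $b_l$ proper, so that a $b$-morphism $u$ induces an endomorphism $R\Gamma_c(u)$. Extend $b$ to a correspondence $c:C\to X\times X$ between compactifications, with $B$ dense in $C$. Then $c_l^{-1}(U)=B$, so $Z:=X\sm U$ is $c$-invariant.

\begin{Cor}\label{C:open}
Assume that each connected component of $\Fix(c|_Z)$ satisfies one of the conditions of Theorem \ref{T:main} or Corollary \ref{C:val}. Then $\Fix(b)$ is proper, and $\Tr(R\Gamma_c(u))=LT(u)$ for every $b$-morphism $u$.
\end{Cor}

\begin{proof}
The subset $\Fix(c|_Z)\subseteq\Fix(c)$ is open, so its complement $\Fix(b)$ is proper. In the Lefschetz--Verdier formula for $j_!u$, the components of $\Fix(c|_Z)$ contribute zero, because $(j_!u)|_Z=0$.
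\end{proof}

\section{Sharpness of the assumptions}

\begin{Prop}\label{P:vertices}
For every $\varepsilon\in\{1,\infty\}^n$ there are $c,Z,\bD,\C{F},u$ as in Section 4 such that $\beta=\Fix(c)$ is a single point, $\sigma_\beta(c,\bD)=\{\varepsilon\}$, $\C{F}|_Z=0$ and $LT_\beta(u)=\pm1$.
\end{Prop}

\begin{proof}
Let $n=1$, $X=\A^1$ and $Z=D_1=\{0\}$. On $C=\A^1\sm\{1\}$, put $c(t)=(t+t^2,t)$ if $\varepsilon=1$, and $c(t)=(t,t^2)$ if $\varepsilon=\infty$. The spectrum is $\{\varepsilon\}$. Let $v\in\Hom_c(\La,\La)$ be the fundamental class of $C$. Then $LT(v)$ is the intersection multiplicity with the diagonal, which is $2$ in the first case and $1$ in the second. The restriction $v|_Z$ is multiplication by the degree of $c_r$, which is $1$, respectively $2$. By \ref{E:facts}(b), $u:=j_!(v|_U)$ has local term $\pm1$.

For general $n$, take external products on $\A^n$, with the coordinate hyperplanes as divisors.
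\end{proof}

\begin{Prop}\label{P:torsion}
Let $\La=\ZZ/N$, where $N>1$ is a power of $\ell$. There are a correspondence $c$ on an abelian surface $X$, a $c$-invariant closed subset $Z$ and a model $\bD=(X;D_1,D_2)$ such that:

(a) $\Fix(c)$ is proper and lies over $Z$, and $\sigma_\beta(c,\bD)\cap\{1,\infty\}^2=\emptyset$ for each of its components $\beta$.

(b) There is $u\in\Hom_c(j_!\La,j_!\La)$ such that $LT(u)$ is a unit in $\La$.

\noindent Thus Theorem \ref{T:main}(a) fails for finite coefficients when $n=2$, and hence, repeating a divisor, for all $n\geq2$.
\end{Prop}

\begin{proof}
{\bf Step 1. A class on the square.} Let $\C{E}$ be the kernel of $\La_{\A^1}\to\La_{\{0,1\}}$, and let $\epsilon$ be the coboundary of the characteristic function of $0$. It generates $H^1(\A^1,\C{E})\simeq\La$. Fix a primitive $N$-th root of unity $\zeta\in k$, and put
\[
g:=1+z_1\big((1+(\zeta-1)z_2)^N-1\big),\qquad T:=\{g=0\}\subseteq\A^2.
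\]
We have $g=1$ on the three lines $z_1=0$, $z_2=0$ and $z_2=1$. So $T$ misses the coordinate axes and all four vertices. We claim that $\epsilon\pp\epsilon$ lifts to a class $\tau\in H^2_T(\A^2,\C{E}\pp\C{E})$.

Let $Q$ be the union of the four lines $z_i\in\{0,1\}$. Then $\C{E}\pp\C{E}$ is the kernel of $\La_{\A^2}\to\La_Q$, and the coboundary $H^1(Q,\La)\to H^2(\A^2,\C{E}\pp\C{E})$ is an isomorphism. The source is generated by the torsor which is trivial on each side and has holonomy $\zeta$ around the square. Now $g$ has the $N$-th root $1$ on three sides and the $N$-th root $1+(\zeta-1)z_2$ on the fourth. These agree at three vertices and differ by $\zeta$ at $(1,1)$. So the Kummer torsor of $g$ on $\A^2\sm T$ extends the restriction of this generator, or of its inverse, to $Q\sm T$. Therefore $\epsilon\pp\epsilon$ vanishes on $\A^2\sm T$, which proves the claim.

\smallskip
{\bf Step 2. A class on an elliptic curve.} Let $E$ be an elliptic curve with origin $o$, and let $\C{F}_1$ be the extension by zero of $\La$ from $E\sm\{o\}$. Let $\phi$ be a regular function on $E\sm\{o\}$ with a pole of order $d\in\{2,3\}$ prime to $\ell$. Let $b:\ov\Omega\hra E\times E$ be the complement of the zero locus of $\phi(x-y)$; it contains the diagonal. Put $\Omega:=\ov\Omega\cap\{x\neq o\}$, so that $\Hom_b(\C{F}_1,\C{F}_1)=H^2(\Omega,\pr_2^*\C{F}_1)$. The function
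\[
h(x,y):=1-\phi(x)/\phi(x-y)
\]
is regular on $\Omega$. It equals $0$ where $y=o$, and it equals $1$ where $x=y$ or $\phi(x)=0$. The sheaf $h^*\C{E}$ is the extension by zero of $\La$ from $\{h\neq0,1\}$. Hence the Kummer class $[\phi(x)]$ on this open set defines a morphism $\kappa:h^*\C{E}\to\pr_2^*\C{F}_1[1]$. Put $v:=\kappa(h^*\epsilon)\in\Hom_b(\C{F}_1,\C{F}_1)$. We claim that $LT(v)$ is a unit.

The class $h^*\epsilon$ is naturally supported on $h^{-1}(0)$. On the neighborhood $\{h\neq1\}$ of this set, $\kappa$ is the inclusion $h^*\C{E}\subseteq\pr_2^*\C{F}_1$ followed by the product with $[\phi(x)]$. The inclusion carries the coboundary of the section $1$ on $\{h=0\}$ to the coboundary of the section $1$ on $\{y=o\}$. Thus $v$ is the push-forward of $\pm[\phi]\pp\partial_o$ from the correspondence $\ov\Omega\cap(E\times\{o\})$, where $\partial_o$ is the canonical generator of $H^1_{\{o\}}(E,\C{F}_1)$.

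The only fixed point of this correspondence is $(o,o)$. If $t$ is a local parameter at $o$, then $[\phi]=-d[t]$ \'etale locally. By \ref{E:facts}(a),(c), $LT(v)$ is therefore $\pm d$ times the local term of $[t]\pp\partial_0$, for the correspondence $\PP^1\times\{0\}\subseteq\PP^1\times\PP^1$ and the extension by zero of $\La_{\Gm}$. By the Lefschetz--Verdier formula, the latter is, up to sign, the Poincar\'e pairing of the generators $[t]\in H^1(\Gm,\La)$ and $\partial_0\in H^1_c(\Gm,\La)$. So it is a unit.

\smallskip
{\bf Step 3. The correspondence.} Put $X:=E^2$, $D_i:=\{x_i=o\}$, $Z:=D_1\cup D_2$ and $\C{F}:=\C{F}_1\pp\C{F}_1=j_!\La$. View $\ov\Omega^2$ as an open neighborhood of the diagonal in $X\times X$. Let $C$ be the closure in $\ov\Omega^2$ of $(h\times h)^{-1}(T)\subseteq\Omega^2$, and let $c$ be the inclusion. Then $c_l^{-1}(U)=(h\times h)^{-1}(T)$. Since $T$ misses the axes, this set is contained in $U\times U$, so $Z$ is $c$-invariant. The scheme $\Fix(c)$ is closed in the diagonal, hence proper. It lies over $Z$, because $(1,1)\notin T$.

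Let $(x_i,y_i)_{i=1,2}$ be an eigenarc with $\lambda_1,\lambda_2\in\{1,\infty\}$. If $x_i(0)\neq o$, then $h(x_i,y_i)$ specializes to $1$. If $x_i(0)=o$, then expanding the group law shows that $h(x_i,y_i)$ specializes to $1-(1-\lambda_i^{-1})^d\in\{0,1\}$. Thus the closed set $T$ would contain a vertex, which is not the case. This proves (a).

Finally, put
\[
u:=(\kappa\pp\kappa)\big((h\times h)^*\tau\big)\in H^4_{C_U}(\Omega^2,\pr_2^*\C{F})=\Hom_c(\C{F},\C{F}).
\]
Its push-forward along the closed embedding $C\hra\ov\Omega^2$ is $\pm v\pp v$. Hence $LT(u)=\pm LT(v)^2$ is a unit.
\end{proof}

For the very same correspondence, Theorem \ref{T:main}(a) shows that $(*)$ holds for all $\ell$-adic sheaves.

\section{Proof of Theorem \ref{T:main}}

\noindent{\bf Step 1.} The subset $\beta\subseteq\Fix(c)$ is open.

\begin{proof}
Otherwise a closed point of $\beta$ lies in the closure of $\Fix(c|_U)$, so some arc at $\beta$ factors through $\Fix(c)$. It is an eigenarc with multipliers $\one$, which both (a) and (b) exclude.
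\end{proof}

\noindent{\bf Step 2.} We may assume that $\Fix(c)=\beta$ is proper, that $\C{F}=j_!\C{G}$, and that $\La$ is finite or $\qlbar$. It then suffices to show that $LT(u)=0$.

\begin{proof}
Remove the other components of $\Fix(c)$ from $C$. By Lemma \ref{L:H0}, there is nothing to prove unless $\beta$ is proper, and then it is enough to compare local terms. By \ref{E:facts}(b), their difference is $LT(j_!(u|_U))$. An $\ell$-adic ring $\La$ embeds into $\qlbar$, and local terms commute with extension of scalars.
\end{proof}

\noindent{\bf Step 3. Passage to the logarithmic blow-up.} Apply \ref{E:log} to $X'$ and the divisors $D_i$, obtaining $\pi:Y\to X'\times X'$ and $P\subseteq X'\times(\PP^1)^n$. Let $C'$ be the schematic closure of $C_U$ in $C\times_{X\times X}Y$, with projection $\wt c:C'\to Y$, and put $c':=\pi\circ\wt c$. The morphisms $X'\to X$ and $C'\to C$ are proper, and $c_l'^{-1}(U)=C_U$. In particular, $\beta':=\Fix(c')=\wt c^{\,-1}(P)$ is proper.

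Let $\C{F}'$ and $u'$ be the extensions by zero of $\C{G}$ and $u|_U$ to $X'$. By \ref{E:inv}, the push-forward of $u'$ is $u$. Hence $LT(u)=LT(u')$ by \ref{E:facts}(a).

Let $e:\beta'\to P$ be the restriction of $\wt c$, and let $B\subseteq X'$ and $T\subseteq(\PP^1)^n$ be the two projections of its image. Both are closed and proper. As $C_U$ is dense in $C'$, each closed point of $\beta'$ is the center of a morphism $\Spec k[[t]]\to C'$ with generic point in $C_U$. Its projection to $C$ is a $\bD$-eigenarc at $\beta$, whose multipliers are $\lambda_i=z_i^{-1}$ by \ref{E:log}(b). Therefore
\[
T(k)\subseteq\{(\lambda_1^{-1},\ldots,\lambda_n^{-1})\mid\lambda\in\sigma\}.
\]
Put $T^\circ:=T\cap\A^n$. In case (a), the set $T^\circ$ contains no vertex. In case (b), we have $\one\notin T^\circ$, and the closed set $z_1(T)\subseteq\PP^1$ misses $0$, hence is finite. Moreover, in case (b) every non-empty $I(x)$ contains $1$.

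\medskip
\noindent{\bf Step 4. Factorization of the local term.} Let $\C{M}$ be the complex attached to $\C{F}'$ in \ref{E:log}(c), and let $i:P\hra Y$ be the inclusion. The map $\pi^!(\DD\C{F}'\pp\C{F}')\to\pi^!\Delta_*K_{X'}=i_*K_P$ induced by evaluation corresponds, by adjunction, to a map $\theta:\C{M}\to K_P$. By transitivity of base change, $\cTr_{c'}$ is the composition
\[
H^0(C',\wt c^{\,!}\pi^!(\DD\C{F}'\pp\C{F}'))\to H^0(C',\wt c^{\,!}i_*\C{M})=H^0(\beta',e^!\C{M})\overset{\theta}{\longrightarrow}H^0(\beta',K_{\beta'}).
\]
The morphism $e$ is proper, with image in $B\times T$. Using the counit $e_!e^!\to\Id$, we see that $LT(u')$ lies in the image of the composition
\[
H^0_{B\times T}(\C{M})\overset{\alpha}{\longrightarrow}H^0_{B\times(\PP^1)^n}(\C{M})\to H^0_c(P,\C{M})\overset{\theta}{\longrightarrow}H^0_c(P,K_P)\to\La,
\]
where the first two groups are computed on $X'\times(\PP^1)^n$. So it suffices to show that $\alpha=0$.

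\medskip
\noindent{\bf Step 5. Vanishing of $\alpha$.} Let $i_B:B\hra X'$ be the inclusion, and put $\C{N}:=\pr_{\A^n*}(i_B\times\Id)^!\C{M}^\circ$. Restriction to $X'\times\A^n$ gives a commutative square
\[
\begin{CD}
H^0_{B\times T}(\C{M}) @>\alpha>> H^0_{B\times(\PP^1)^n}(\C{M})\\
@VVV @VVV\\
H^0_{T^\circ}(\A^n,\C{N}) @>>> H^0(\A^n,\C{N}).
\end{CD}
\]
The right arrow is obtained by applying $H^0_B(X',-)$ to $\pr_{X'*}\C{M}\to\pr_{X'*}\C{M}^\circ$, so it is an isomorphism by Proposition \ref{P:log}(b). By Proposition \ref{P:log}(a), \ref{E:faces}(c) and Step 3, the pair $(T^\circ,\C{N})$ satisfies the corresponding case of Proposition \ref{P:cube}. Thus the bottom arrow is zero, and so is $\alpha$. \qed

\section{Proof of Proposition \ref{P:cube}}\label{S:cube}

Until the end of \ref{E:pfa}, we take $\La=\qlbar$.

\begin{Emp}\label{E:eps}
{\bf The fundamental class of the cube.} For a character $\psi$, define a sheaf $\C{E}_\psi$ on $\A^1$ by the exact sequence
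\begin{equation}\label{Eq:E}
0\to\C{E}_\psi\to\C{K}_{\psi!}\to\La_{\{1\}}\to0.
\end{equation}
Then $R\Gamma(\A^1,\C{E}_\psi)\simeq\La[-1]$, with generator $\epsilon_\psi$ the coboundary of $1$. For a tuple of characters $\chi=(\chi_1,\ldots,\chi_m)$, put $\C{E}_\chi:=\C{E}_{\chi_1}\pp\cdots\pp\C{E}_{\chi_m}$, and let $\epsilon_\chi\in H^m(\A^m,\C{E}_\chi)$ be the product of the $\epsilon_{\chi_i}$.
\end{Emp}

Step 1 in the proof of Proposition \ref{P:torsion} shows that the next lemma fails for finite coefficients.

\begin{Lem}\label{L:survive}
If $W\subseteq\A^m$ is an open subset containing all vertices, then $\epsilon_\chi|_W\neq0$ for every $\chi$.
\end{Lem}

\begin{proof}
{\bf Step 1. Characters of finite order.} Suppose that $\chi^N=1$, where $N$ is a power of $\ell$. Let $[N]:\A^m\to\A^m$ raise all coordinates to the $N$-th power, put $G:=\{t\in k\mid t(t^N-1)=0\}$, and let $\C{J}$ be the extension by zero of $\La$ from $(\A^1\sm G)^m$. Then $\C{E}_\chi$ is a direct summand of $[N]_*\C{J}$. So it suffices to show that $H^m(\A^m,\C{J})\to H^m(W',\C{J})$ is injective for every open $W'\supseteq G^m$. By spreading out and generic base change \cite[Th.~finitude, 1.9]{SGA}, we may assume that $k$ is the algebraic closure of a finite field, over which $W'$ and the points of $G$ are defined.

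Let $F_a$ be the disjoint union of the affine subspaces of $\A^m$ obtained by giving $a$ of the coordinates values in $G$. The constant sheaves on the $F_a$ form a resolution of $\C{J}$, which gives a spectral sequence
\[
E_1^{a,b}=H^b(F_a\times_{\A^m}W',\La)\Rightarrow H^{a+b}(W',\C{J}).
\]
The group $H^b$ of a smooth variety has weights $\geq b$ (see \cite[Cor.~3.3.5]{De}). So the weight zero part of the spectral sequence is the row $b=0$. Since $W'$ meets each component of $F_a$ in a non-empty, hence connected, open set, this row is the same for $W'$ as for $\A^m$. For $\A^m$ there are no other rows. Thus $H^m(\A^m,\C{J})$ maps isomorphically onto the weight zero part of $H^m(W',\C{J})$.

\smallskip
{\bf Step 2. The general case.} Here we follow the method of \cite{EK}. Put $R:=\ZZ_\ell[[\ZZ_\ell(1)^m]]$, with maximal ideal $\mathfrak m$. Identify the set of tuples $\chi$ with the maximal spectrum of $R\otimes_{\ZZ_\ell}\qlbar$, endowed with the Zariski topology. Let $\Sigma$ be the set of $\chi$ with $\epsilon_\chi|_W=0$.

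Applying \ref{E:eps} to the tautological character with values in $(R/\mathfrak m^r)^\times$, we get a compatible system of flat constructible sheaves $\C{E}_r$ of $R/\mathfrak m^r$-modules. Then $Q:=R\varprojlim_rR\Gamma(W,\C{E}_r)$ is a perfect complex over the regular ring $R$, whose fiber at $\chi$ is $R\Gamma(W,\C{E}_\chi)$ (see \cite[Thms.~6.3 and 7.2]{Ek}, and compare \cite[\S4.1]{EK}). The classes $\epsilon_\chi|_W$ are the specializations of a single element of $H^m(Q)$. Representing $Q$ by a finite complex of finite free modules, we see that $\Sigma$ is defined by an equality between the ranks of two matrices over $R$. So $\Sigma$ is constructible.

The set $W$ is defined over a finitely generated subfield $k_0\subseteq k$, and the $\ell$-adic cyclotomic character of $k_0$ has open image. Hence some automorphism of $k$ over $k_0$ acts on $\ZZ_\ell(1)$ by an integer $q>1$. By transport of structure, the bijection $\chi\mapsto\chi^q$ maps $\Sigma$ onto itself, and hence also maps its closure $\ov\Sigma$ onto itself.

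By \cite[Main Theorem and Lem.~3.1]{EK}, a Zariski closed set of characters with this property is a finite union of torsion translates of formal subtori, and the characters of finite order are dense in it. If $\Sigma$ were non-empty, it would contain a non-empty open subset of $\ov\Sigma$, hence a character of finite order. This contradicts Step 1.
\end{proof}

\begin{Emp}\label{E:negl}
{\bf Negligible complexes.} The conclusion of Proposition \ref{P:cube} does not formally pass to extensions, so we replace it by a property which does.

(a) For $\C{N}\in D^b_c(\A^n,\La)$ and a tuple $\chi$ of length $m\geq0$, put
\[
\Phi^d_\chi(\C{N}):=\varinjlim_{W,A}H^d_{A\cap(\A^n\times W)}(\A^n\times W,\C{N}\pp\C{E}_\chi).
\]
Here $W$ runs over the open subsets of $\A^m$ containing all vertices, and $A$ runs over the closed subsets of $\A^{n+m}$ containing no vertex. The transition maps shrink $W$ and enlarge $A$. The colimit is filtered, so $\Phi^d_\chi$ is a cohomological functor of $\C{N}$.

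(b) Let $\psi$ be another character. Take the external product of $\C{N}\pp\C{E}_\chi$ with \eqref{Eq:E} on $\A^n\times W\times\A^1$. The connecting map for cohomology with supports in $A\times\{1\}$ defines a \emph{suspension}
\[
s_\psi:\Phi^d_\chi(\C{N})\to\Phi^{d+1}_{(\chi,\psi)}(\C{N}),
\]
which is natural in $\C{N}$. After forgetting supports, it is the external product with $\pm\epsilon_\psi$.

(c) We call $\C{N}$ \emph{negligible} if every element of every $\Phi^d_\chi(\C{N})$ is killed by some finite composition of suspensions.
\end{Emp}

\begin{Lem}\label{L:negl}
The negligible complexes form a thick subcategory, which contains every $D_I(\pt)$.
\end{Lem}

\begin{proof}
Stability under shifts and direct summands is clear. Let $\C{N}'\to\C{N}\to\C{N}''$ be a distinguished triangle with negligible outer terms, and let $\xi\in\Phi^d_\chi(\C{N})$. After some suspensions its image for $\C{N}''$ is zero, so it comes from a class for $\C{N}'$. Further suspensions kill that class, and hence $\xi$.

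It remains to treat a complex $\C{N}$ on $\A_I$ which is quasi-equivariant with weight $w$ and character $\psi$. We show that $s_\psi=0$. Let $\xi$ be a class defined for a pair $(W,A)$, where we may assume that $A\subseteq\A_I\times\A^m$. The closed set $\{y\in\A^m\mid(o_I,y)\in A\}$ contains no vertex, and we remove it from $W$. The homotopy
\[
H:\A_I\times\A^m\times\A^1\to\A_I\times\A^m,\qquad H(z,y,t)=(t^wz,y),
\]
sends vertices to vertices. Hence $A':=H^{-1}(A)$ contains no vertex. By the choice of $W$, it does not meet $\A_I\times W\times\{0\}$.

On $\A_I\times W\times\Gm$ we have $H^*(\C{N}\pp\C{E}_\chi)\simeq\C{N}\pp\C{E}_\chi\pp\C{K}_\psi$. By excision, $H^*\xi$ therefore defines a class on $\A_I\times W\times\A^1$, with supports in $A'$ and coefficients in $\C{N}\pp\C{E}_\chi\pp\C{K}_{\psi!}$. Its restriction to $t=1$ is $\xi$. By the long exact sequence attached to \eqref{Eq:E}, the class $s_\psi(\xi)$ vanishes once its support is enlarged from $A\times\{1\}$ to $A'$.
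\end{proof}

\begin{Emp}\label{E:pfa}
{\bf Proof of Proposition \ref{P:cube}(a).} Let $\xi\in H^d_T(\A^n,\C{N})$, with image $\ov\xi\in H^d(\A^n,\C{N})$. As $T$ contains no vertex, $\xi$ defines an element of the group \ref{E:negl}(a) for $m=0$. By Lemma \ref{L:negl}, this element is killed by the suspensions attached to some tuple $\chi$. Forgetting supports, we find an open set $W$, containing all vertices, such that $\ov\xi\otimes\epsilon_\chi|_W$ vanishes in
\[
H^*(\A^n\times W,\C{N}\pp\C{E}_\chi)=H^*(\A^n,\C{N})\otimes_{\qlbar}H^*(W,\C{E}_\chi).
\]
By Lemma \ref{L:survive}, it follows that $\ov\xi=0$. \qed
\end{Emp}

\begin{Emp}\label{E:pfb}
{\bf Proof of Proposition \ref{P:cube}(b).} If $\La$ is finite, we may restrict scalars and assume that $\La=\ZZ/\ell^r$. Then Verdier duality is available on all of $D^b_c$, and it preserves each $D_I(\pt)$. Write $f:=z_1:\A^n\to\A^1$. Treating the connected components of $T$ separately, we may assume that $T\subseteq f^{-1}(s)$ for a point $s\in\Gm(k)$. Putting $\C{G}:=\DD\C{N}$, we have to show that the restriction map $H^d_c(\A^n,\C{G})\to H^d_c(T,\C{G})$ is zero.

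Let $\Psi$ be the nearby cycle functor of $f$ at $s$, and let $\ov\eta$ be a geometric generic point of $\A^1$ specializing to $s$. The specialization map of $f_!\C{G}$ factors as
\[
(f_!\C{G})_s=R\Gamma_c(f^{-1}(s),\C{G})\to R\Gamma_c(f^{-1}(s),\Psi\C{G})\overset{\delta}{\longrightarrow}(f_!\C{G})_{\ov\eta}.
\]
We claim that $\delta$ is an isomorphism, and that $\C{G}|_{f^{-1}(s)}\to\Psi\C{G}$ is an isomorphism away from $\one$.

The complexes with these two properties form a thick subcategory, so it is enough to check them on generators. If $I=\emptyset$, then $\C{G}$ is supported at $\one$, and both $\Psi\C{G}$ and $(f_!\C{G})_{\ov\eta}$ vanish. Now let $\C{G}$ be quasi-equivariant on $\A_I$, with $1\in I$, weight $w$ and character $\psi$. The map $(z,t)\mapsto t^wz$ identifies $(\A_I\cap f^{-1}(s))\times\Gm$ with the base change of $f|_{\A_I}$ along $t\mapsto st^{w_1}$. Under this identification $\C{G}$ becomes $\C{G}|_{f^{-1}(s)}\pp\C{K}_\psi$, which is locally acyclic over $\Gm$ and has lisse direct image with compact supports. The map $t\mapsto st^{w_1}$ is a composition of a finite \'etale cover and a universal homeomorphism of $\Gm$. So $\C{G}$ is itself locally acyclic over $\Gm$, and $f_!\C{G}$ is lisse there. This proves the claim.

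Finally, let $\xi\in H^d_c(\A^n,\C{G})=H^d_c(\A^1,f_!\C{G})$. It induces a section of $\C{H}^d(f_!\C{G})$ with proper, hence finite, support. So its image in $H^d((f_!\C{G})_{\ov\eta})$ is zero. As $\delta$ is an isomorphism, its image in $H^d_c(f^{-1}(s),\Psi\C{G})$ is zero too. Since $\one\notin T$, we have $\C{G}|_T\simeq(\Psi\C{G})|_T$, and therefore $\xi|_T=0$. \qed
\end{Emp}

\end{document}
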